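# Exact laws for breaking and trapping Cooper pairs by a Rydberg impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Rydberg impurity in a paired Fermi gas can capture one atom into a dimer or a whole pair into a trimer. Existing calculations of these processes use mean-field theory at zero temperature. We treat the interacting gas without that approximation. In one, two and three dimensions, and for a well of any shape, we prove that a trapped pair is bound more strongly than a free one, so the trimer exists throughout the Bardeen–Cooper–Schrieffer (BCS) to Bose–Einstein condensation (BEC) crossover. For a one-dimensional gas at any attraction and temperature, we derive the exact dimer and trimer line shapes in the limit of narrow wells. The ratio of the line weights measures the pair size. The line edges give the odd–even pairing gap once a trimer shift, absent from mean-field spectra, has been subtracted.

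---

The electron of a Rydberg atom binds ground-state atoms into ultralong-range molecules [1,2]. Their binding energies far exceed the energy scales of a degenerate gas, which makes the molecular lines useful probes of polarons [3], quantum statistics [4] and spatial correlations [5].

Chien, Mistakidis and Sadeghpour proposed applying this probe to Cooper pairs [6] (see also Ref. [7]). From numerical solutions of the one-dimensional (1D) Bogoliubov–de Gennes equation, they associated dimers with broken pairs and trimers with trapped pairs. They concluded that a trimer requires a pair smaller than the well, which would give an estimate of the pair size, and they left pairing fluctuations and finite temperature open.

Ramos Rodríguez, Gievers and Schmidt then computed the absorption spectrum in 3D, at zero temperature and with a frozen mean-field gap [8]. Their dimer line is shifted by the gap, while the line of an intact pair stays at twice the bare dimer energy. They found trapping even for large pairs and attributed it to the 3D geometry. The dependence of the weights on the pair size was seen as a numerical trend. Beyond mean field, Monte Carlo ground-state results exist for a mobile impurity with short-range forces [9].

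Here we replace these estimates by exact statements. We show that (a) a potential common to both spins always strengthens the binding of a pair, and (b) for narrow wells in 1D, each molecular line is a correlation function of the fully interacting gas at its actual temperature. It follows that trapping needs neither a small pair nor a 3D geometry, and that the spectrum determines the pair size and the gap quantitatively. Proofs are in the Supplemental Material (SM).

Several ingredients have precedents. Enhanced binding is well known for harmonic confinement [10,11], but to our knowledge it has not been proved for a general potential. Rydberg line strengths have been used to measure correlations in weakly interacting gases [5]. Projection onto a small molecule is a known probe of Tan's contact [12], and its line shape has been studied in BCS theory [13]. Our positivity arguments use Lieb's spin-reflection method [14], which was applied to the odd–even gap in Ref. [15].

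***Rydberg excitation in an interacting Fermi gas.*—** We set $\hbar=m=1$. As in Ref. [6], the impurity is immobile and the gas fills a box $[0,L]$, with $M$ atoms of each spin. Before and after the excitation, the Hamiltonians are

$$
H_0=\int dx\Big[-\tfrac12\sum_\sigma\psi_\sigma^\dagger\partial_x^2\psi_\sigma+U\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\Big],\qquad
H=H_0+\sum_\sigma\int dx\,V\,\hat n_\sigma . \tag{1}
$$

Here $\hat n_\sigma=\psi_\sigma^\dagger\psi_\sigma$, $V$ is the Rydberg potential, and $U=-2/a<0$. A free pair has binding energy $E_b=1/a^2$. Let $\Psi_\alpha$ be the eigenstates of $H_0$, with energies $E_\alpha$ and Gibbs probabilities $\varrho_\alpha$ at inverse temperature $0<\beta\le\infty$. The absorption spectrum is

$$
A(\omega)=\sum_\alpha\varrho_\alpha\langle\Psi_\alpha|\delta(\omega-H+E_\alpha)|\Psi_\alpha\rangle . \tag{2}
$$

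***Binding energy of a trapped pair.*—** We begin with the isolated molecules, in dimension $d=1,2,3$. Let $V$ be bounded, and let $h=-\frac12\nabla^2+V$ have a normalized, integrable ground state $\phi>0$. Its energy $\varepsilon$ is the dimer energy. Hard walls are allowed in 1D.

Let $E_T$ be the lowest energy of one $\uparrow$ and one $\downarrow$ atom in $V$ with zero-range attraction. The binding energy of the trapped pair is $B=2\varepsilon-E_T$. The attraction enters through

$$
\Gamma(\lambda)=\frac1{|U|}-\frac1{2\sqrt\lambda},\qquad \frac{\ln(\lambda/E_b)}{4\pi},\qquad \frac{\sqrt\lambda-1/a}{4\pi}
$$

for $d=1,2,3$, respectively. In 3D, $a$ is the scattering length, with $E_b=1/a^2$ for $a>0$ and $E_b=0$ otherwise.

**Result 1.** *For every such potential and every strength of attraction,*

$$
E_b<\lambda_*\le B\le E_b+2(\varepsilon-\inf V), \tag{3}
$$

*where $\lambda_*$ is the unique positive root of*

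$$
\Gamma(\lambda)=\int_0^\infty\frac{dt\,e^{-\lambda t}}{(4\pi t)^{d/2}}\Big[\frac1{s(t)}-1\Big],\qquad s(t)=\langle\phi|e^{t\nabla^2/4}|\phi\rangle . \tag{4}
$$

For a well that vanishes at infinity and has $\varepsilon<0$, this gives $E_T<2\varepsilon-E_b$. The trimer thus lies below both of its dissociation thresholds, $\varepsilon$ and $-E_b$. Any well that binds an atom also binds a pair, whatever the pair size.

In 3D, Eq. (4) implies the explicit bound

$$
\sqrt B\ \ge\ \frac13\Big[\frac2a+\sqrt{\frac1{a^2}+\frac34\bar k^2}\Big], \tag{5}
$$

where $\bar k$ is the mean of $|\mathbf k|$ in the state $\phi$. A thin harmonic shell of vibrational frequency $\Omega$ has $\bar k^2\simeq\Omega/\pi$, so the bound on $B$ at unitarity is $\Omega/12\pi$. The constant is not sharp, since planar harmonic confinement gives $0.244\,\Omega$ [11]. The bound does show that the lowest trimer lies below $2\varepsilon$ by a fraction of the vibrational spacing. A frozen-gap Hamiltonian lacks this shift because its captured atoms do not interact.

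***Line shapes of pair breaking and pair trapping.*—** We return to the 1D many-body problem. A vibrational spacing much larger than the Fermi energy $E_f$, $E_b$ and $1/\beta$ means that the well is narrow on all length scales of the gas. We therefore write

$$
V(x)=\sum_{j=1}^{J}w^{-2}\,v\big(\pm(x-R_j)/w\big),\qquad 0<R_j<L, \tag{6}
$$

and let $w\to0$ at fixed $M,L,U,\beta$.

The shape $v$ is any bounded function of compact support that has a bound state. It may have several lobes, as in the two- and four-well potentials of Ref. [6]. We exclude only the fine-tuned case in which $-\frac12u''+vu=0$ has a nonzero bounded solution. The geometry of Ref. [6] is $J=1$. The case $J=2$ describes mirror-image wells on either side of an impurity inside a tube.

From here on, $\varepsilon$, $\phi$ and $E_T$ refer to a single well on the infinite line. We define the Franck–Condon length $\ell=(\int\phi\,dx)^2$, which is proportional to $w$. Let $H_\infty$ be the interacting Hamiltonian $H_0$ with hard walls added at the points $R_j$. For an operator $O$, define

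$$
S[O](\omega)=\sum_\alpha\varrho_\alpha\langle O\Psi_\alpha|\delta(\omega-H_\infty+E_\alpha)|O\Psi_\alpha\rangle , \tag{7}
$$

whose total weight is $\langle O^\dagger O\rangle$.

**Result 2.** *For every $M$, $U<0$ and temperature, as $w\to0$,*

$$
\begin{aligned}
A(\omega)&\to S[1](\omega),\\
\ell^{-1}A(\varepsilon+\omega)&\to\textstyle\sum_{j,\sigma}S[\psi_\sigma(R_j)](\omega),\\
\ell^{-2}A(E_T+\omega)&\to\textstyle\sum_jS[\psi_\downarrow(R_j)\psi_\uparrow(R_j)](\omega),\\
\ell^{-2}A(2\varepsilon+\omega)&\to\textstyle\sum_{\sigma,\sigma'}S[\psi_{\sigma'}(R_2)\psi_\sigma(R_1)](\omega).
\end{aligned} \tag{8}
$$

*The limits hold after integration against any continuous function of compact support. The last limit is zero for $J=1$.*

These are the atomic line, the dimer line, the trapped-pair line, and the line of a trimer with one atom in each well. In each case the impurity removes the captured atoms and leaves walls in the remaining gas. The shape of the well enters only through $\varepsilon$, $E_T$ and $\ell$. The two trimer lines are well separated, because the trial state $\phi(x)\phi(y)$ gives $B\ge|U|\int\phi^4\propto1/w$.

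***Pair size and pairing gap.*—** Take $J=1$ and $R_1=R$. To leading order in $w$, the dimer and trimer weights are

$$
W_D=\ell\,n(R),\qquad W_T=\ell^2\langle\hat n_\uparrow(R)\hat n_\downarrow(R)\rangle\ \ge\ \tfrac14W_D^2, \tag{9}
$$

where $n$ is the total density. The inequality holds at every temperature and attraction (SM, Sec. III). The trimer line is therefore present even when the pairs are arbitrarily large compared with the well.

To define a pair size without an order parameter, consider the excess of $\downarrow$ over other $\uparrow$ atoms around an $\uparrow$ atom at $x$:

$$
f(y|x)=\frac{\langle\hat n_\uparrow(x)\hat n_\downarrow(y)\rangle-\langle:\!\hat n_\uparrow(x)\hat n_\uparrow(y)\!:\rangle}{\langle\hat n_\uparrow(x)\rangle}. \tag{10}
$$

This profile contains exactly one partner, since $\int f\,dy=M-(M-1)=1$. Its area divided by its value at $y=x$ defines the width $\xi=1/f(x|x)$. A free pair has $f=e^{-2|x-y|/a}/a$ and $\xi=a$. The equal-spin term vanishes at $y=x$, so Eq. (9) gives

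$$
\frac{W_T}{W_D}=\frac{\ell}{2\xi}. \tag{11}
$$

This replaces the threshold criterion of Ref. [6] by a measurement of $\xi$. It is the exact 1D form of the trend seen in Ref. [8].

Where the gas has its bulk zero-temperature correlations, the Hellmann–Feynman theorem gives $\xi^{-1}=(2/n)\,\partial e/\partial U$. Here $e$ is the Bethe-ansatz energy per length [16], which fixes the ratio (11) across the whole crossover. At weak coupling $e=\pi^2n^3/24+Un^2/4-U^2n/24+\dots$, and at strong coupling $e\simeq-nU^2/8$. Hence

$$
\frac1\xi\simeq\frac n2+\frac1{3a}\quad(na\gg1),\qquad \frac1\xi\simeq\frac1a\quad(na\ll1). \tag{12}
$$

On the BCS side, the excess weight $W_T-W_D^2/4\simeq\ell^2n|U|/12$ is linear in the coupling. A BCS state with gap $\Delta$ gives $\ell^2\Delta^2/U^2$ instead, which is exponentially small. Mean-field theory thus misses the leading effect of attraction on the trapping probability.

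In this regime $\xi$ approaches the spacing between equal-spin atoms and should not be confused with the BCS coherence length, which concerns the tail of $f$. The tail is accessible for $J=2$. If the line at $2\varepsilon$ is resolved by the spins of the captured atoms, its weights obey

$$
W_{\uparrow\downarrow}-W_{\uparrow\uparrow}=\tfrac12\ell^2\,n(R_1)\,f(R_2|R_1). \tag{13}
$$

Changing the principal quantum number changes $R_2-R_1$ and scans the profile.

The line positions give the gap. Let $E_\infty(M,M')$ be the ground energy of $H_\infty$ with $M$ and $M'$ atoms of the two spins, and define the odd–even gap

$$
\Delta_{oe}=E_\infty(M,M-1)-\tfrac12\big[E_\infty(M,M)+E_\infty(M-1,M-1)\big].
$$

At zero temperature, the lower edges of the atomic, dimer and trapped-pair lines in Eq. (8) satisfy

$$
2\omega_D-\omega_A-\omega_T=B+2\Delta_{oe},\qquad \Delta_{oe}\ge0 . \tag{14}
$$

The chemical potential drops out of this combination. The few-body term $B$ dominates as $w\to0$ and must be subtracted to obtain the many-body gap.

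***Implications for experiments.*—** Reference [6] quotes $E_f\approx10$ kHz and vibrational spacings of several MHz. Its strongest main-text coupling, $g=|U|k_f/E_f=3.6$, corresponds to $E_b=g^2E_f/8\approx1.6E_f$. With these scales, both its BCS and its BEC coupling lie in the narrow-well regime. For the same spacings, the 3D unitary bound $\Omega/12\pi$ is of order 0.1 MHz, well above $E_f$.

Equation (11) uses only integrated weights, so it tolerates lifetime broadening as long as the lines remain distinct. The length $\ell$ can be calibrated from $W_D$ at known density. Equation (14) is more demanding: it requires a resolution finer than the gap, and a value of $B$ from a two-atom calculation or a dilute sample.

***Summary and outlook.*—** A spin-independent well always strengthens the binding of a pair, so Rydberg trimers exist across the crossover in one, two and three dimensions. In 1D, the lines of a narrow well are exact correlation functions of the interacting gas at any temperature. Their weights give the pair size, and their zero-temperature edges give the odd–even gap.

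Result 2 concerns the strictly 1D model at fixed particle number, and we have not shown that its errors are uniform in system size. For pairs as small as the well, and in higher dimensions, we have established the binding energies of Result 1 but not the line shapes. These cases, and impurity recoil, remain open.

---

# Supplemental Material

## I. Binding of a pair in an arbitrary potential

**Heat-kernel inequality.** Let $p_t(x,y)\ge0$ be the kernel of $e^{-t(h-\varepsilon)}$, and let $q_t=(2\pi t)^{-d/2}e^{-(x-y)^2/2t}$ be the free kernel. If there are walls, extend $\phi$ and $p_t$ by zero. We claim

$$
I(t)\equiv\iint\phi(x)\phi(y)\,p_t(x,y)^2\ \ge\ \frac{(4\pi t)^{-d/2}}{s(t)}. \tag{S1}
$$

Since $\phi$ is real, the boosted state $\phi_k=e^{ik\cdot x}\phi$ satisfies the $f$-sum rule $\langle\phi_k|h-\varepsilon|\phi_k\rangle=k^2/2$. Jensen's inequality then gives

$$
\langle\phi_k|e^{-t(h-\varepsilon)}|\phi_k\rangle\ge e^{-tk^2/2}.
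$$

Multiplying by $e^{-tk^2/2}/(2\pi)^d$ and integrating over $k$ yields

$$
\iint\phi(x)\phi(y)\,p_t\,q_t\ge(4\pi t)^{-d/2}.
$$

Also $q_t^2=(4\pi t)^{-d/2}q_{t/2}$, so $\iint\phi\phi\,q_t^2=(4\pi t)^{-d/2}s(t)$. The Cauchy–Schwarz inequality with the positive weight $\phi(x)\phi(y)$ now gives Eq. (S1).

**The root $\lambda_*$.** We have $0<s(t)<1$ and $1-s(t)\le t\|\nabla\phi\|^2/4$. From $s=\iint\phi\phi\,q_{t/2}$ and $\phi\in L^1$, the product $t^{d/2}s(t)$ has a finite positive limit as $t\to\infty$.

The right side of Eq. (4) is therefore finite for $\lambda>0$ and decreases from $+\infty$ to $0$. The function $\Gamma$ increases and is positive exactly for $\lambda>E_b$. There is thus a unique root, and it exceeds $E_b$.

**Trial state.** Set $\lambda=\lambda_*$, and let $K=-\frac12(\nabla_x^2+\nabla_y^2)$ and $W=V(x)+V(y)-2\varepsilon$. Then $K+W\ge0$, so $G=(K+W+\lambda)^{-1}$ exists. Write $\phi\delta$ for $\phi(x)\delta(x-y)$ and $H_2$ for the interacting two-atom Hamiltonian. We show that $\Psi=G(\phi\delta)$ satisfies $\langle\Psi|H_2-2\varepsilon+\lambda|\Psi\rangle\le0$.

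For $d=1$, $\Psi$ has finite kinetic energy, and

$$
Y\equiv\langle\Psi|K+W+\lambda|\Psi\rangle=\int\phi(x)\Psi(x,x)\,dx=\int_0^\infty e^{-\lambda t}I(t)\,dt .
$$

Equations (S1) and (4) give $Y\ge\Gamma(\lambda)+1/(2\sqrt\lambda)=1/|U|$. Cauchy–Schwarz gives $\int|\Psi(x,x)|^2dx\ge Y^2$. The expectation value is therefore at most $Y-|U|Y^2\le0$.

For $d=2,3$, we use the standard quadratic form of the zero-range interaction [17]. Let $G_0=(K+\lambda)^{-1}$ and $\eta=G_0(\phi\delta)\in L^2$. For any $\chi\in H^1$, the state $\Psi=\chi+\eta$ is in the form domain, and

$$
\langle\Psi|H_2-2\varepsilon+\lambda|\Psi\rangle=\langle\chi|K+\lambda|\chi\rangle+\langle\Psi|W|\Psi\rangle+\langle\phi|\Gamma(\lambda-\tfrac14\nabla^2)|\phi\rangle. \tag{S2}
$$

Our trial state corresponds to $\chi=-GW\eta$. The first two terms then sum to

$$
\langle\eta|W-WGW|\eta\rangle=\langle\phi\delta|G_0-G|\phi\delta\rangle=-\int_0^\infty dt\,e^{-\lambda t}\Big[I(t)-\frac{s(t)}{(4\pi t)^{d/2}}\Big].
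$$

This identity is the Laplace transform of Duhamel's formula iterated twice. All integrals converge absolutely, because $W$ is bounded and $\|e^{-tK}\phi\delta\|=O(t^{-d/4})$. Direct integration shows that the last term of Eq. (S2) equals

$$
\Gamma(\lambda)+\int_0^\infty dt\,e^{-\lambda t}(4\pi t)^{-d/2}[1-s(t)].
$$

The total is $\Gamma(\lambda)-\int dt\,e^{-\lambda t}[I(t)-(4\pi t)^{-d/2}]$, which is nonpositive by Eqs. (S1) and (4).

Thus $B\ge\lambda_*$ in all three dimensions. The upper bound in Eq. (3) follows from $H_2\ge-E_b+2\inf V$.

**Explicit bound in 3D.** Insert $1/s-1\ge1-s$ in Eq. (4) and put $\kappa=\sqrt{\lambda_*}$. This gives

$$
2\kappa-\frac1a\ \ge\ \Big\langle\sqrt{\kappa^2+k^2/4}\Big\rangle_\phi\ \ge\ \sqrt{\kappa^2+\bar k^2/4},
$$

where the second step uses convexity in $|k|$. Solving for $\kappa$ gives Eq. (5).

## II. Line shapes for narrow wells

Below, $C$ and $c$ are positive constants independent of $w$, $K$ is the total kinetic energy, and $H_f$ is $H$ at $U=0$. We denote by $\mathcal D$ the smooth wave functions that vanish whenever a coordinate is near $0$, $L$ or any $R_j$. They are dense in $L^2$ and in the form domain of $H_\infty$.

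For opposite-spin atoms $i,i'$, let $\tau$ be the restriction of a wave function to $x_i=x_{i'}$. The interaction is $U\sum\tau^\dagger\tau$, summed over such pairs. The 1D inequality $\sup|u|^2\le2\|u\|\|u'\|$ gives

$$
\|\tau\chi\|^2\le2\|\chi\|\,\|\partial_{i'}\chi\|,\qquad\text{and hence}\qquad H,\,H_f\ge\tfrac12K-Cw^{-2}. \tag{S3}
$$

We use two standard properties of the eigenfunctions of $H_0$.

- They are continuous. Factoring out $\exp(\frac U2\sum|x_i-x_{i'}|)$ leaves an elliptic equation with bounded coefficients.
- They obey $\|\Psi_\alpha\|_\infty\le C_te^{tE_\alpha}$ for every $t>0$. This follows from the Feynman–Kac formula and Cauchy–Schwarz, since Brownian local time has all exponential moments. In particular, $\sum_\alpha\varrho_\alpha\|\Psi_\alpha\|_\infty^2<\infty$.

### A. Atoms that are not captured

For a single particle, a nonresonant well of the form (6) is known to become a hard wall [18]. We need a quantitative version.

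Let $\mathcal E[u]=\frac12\|u'\|^2+\int v|u|^2$ on the line. For $u\in H^1$ orthogonal to the finitely many bound states of $v$, we claim

$$
\|u'\|^2+|u(0)|^2\le C\,\mathcal E[u]. \tag{S4}
$$

Suppose not. Then there are such functions $u_m$ with left side equal to $1$ and $\mathcal E[u_m]\to0$. Along a subsequence, $u_m\to u$ locally uniformly and $u_m'\to u'$ weakly in $L^2$.

For a test function $\chi$, let $\chi_\perp$ be its part orthogonal to the bound states. Since $\mathcal E\ge0$ on that subspace,

$$
|\mathcal E(\chi,u_m)|^2=|\mathcal E(\chi_\perp,u_m)|^2\le\mathcal E[\chi_\perp]\,\mathcal E[u_m]\to0 .
$$

So $u$ solves the zero-energy equation. It is linear outside the well and has $u'\in L^2$, so it is bounded, and hence zero by assumption. Then $\|u_m'\|\to1$ and $\mathcal E[u_m]\to\frac12$, a contradiction.

Now choose a smooth, $w$-independent partition of unity $\sum_{j=0}^J\vartheta_j^2=1$. For $j\ge1$, the $\vartheta_j$ have disjoint supports inside the box and equal $1$ near $R_j$. Let $P$ project onto the bound orbitals of all wells, each multiplied by its $\vartheta_j$.

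This truncation changes the orbitals by $O(e^{-c/w})$, and $h$ commutes with $P$ up to an error of that norm. We drop such errors from now on. The orbitals are bounded by $Cw^{-1/2}\zeta(x)$, where

$$
\zeta(x)=\exp\big(-c\min_j|x-R_j|/w\big).
$$

Let $\Pi=\prod_i(1-P_i)$ project onto states with no captured atom, and define

$$
\|\chi\|_*^2=\|\chi\|^2+\|\nabla\chi\|^2+w^{-1}\sum_{i,j}\big\|\chi|_{x_i=R_j}\big\|^2 .
$$

If $Pu=0$, the rescaled Eq. (S4) applies to $\vartheta_ju$ for $j\ge1$. We insert it in the localization identity

$$
\langle u|h|u\rangle=\sum_{j=0}^J\big[\langle\vartheta_ju|h|\vartheta_ju\rangle-\tfrac12\|\vartheta_j'u\|^2\big],
$$

sum over the atoms, and bound the interaction by Eq. (S3). For a suitable constant $c_0$, this gives

$$
\langle\chi|H+c_0|\chi\rangle\ge c\|\chi\|_*^2\qquad\text{whenever }\Pi\chi=\chi . \tag{S5}
$$

Finally, $|u(x)|^2\le2|u(R_j)|^2+2|x-R_j|\|u'\|^2$ implies, for every $\chi$,

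$$
\|\zeta(x_i)\chi\|\le Cw\|\chi\|_* . \tag{S6}
$$

### B. Capture amplitudes

Let $b_{j\sigma}$ annihilate the lowest orbital of well $j$. A capture channel $\gamma$ is a set of $k$ modes $(j,\sigma)$. Write $b_\gamma$ for the product of their annihilators, and $O_\gamma$ for the same product of the fields $\psi_\sigma(R_j)$.

Put $\bar\varepsilon=w^2\varepsilon$. Let $\bar\varepsilon_1$ be the next bound level of $v$, or $0$ if there is none. For $k=1$ or $2$, choose a smooth function $0\le F\le1$ that equals $1$ near $k\bar\varepsilon$ and is supported within $(\bar\varepsilon_1-\bar\varepsilon)/2$ of that point. We claim that for normalized, bounded, continuous $\Psi$,

$$
F(w^2H)\Psi=\ell^{k/2}\Big[\sum_{|\gamma|=k}b_\gamma^\dagger O_\gamma\Psi+o(1)\Big],\qquad
\|F(w^2H)\Psi\|\le C\ell^{k/2}(1+\|\Psi\|_\infty). \tag{S7}
$$

**Without interaction in the final state.** First replace $H$ by $H_f$, and decompose $\Psi$ by the occupations of the bound orbitals.

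- Components with fewer than $k$ captured atoms are annihilated by $F(w^2H_f)$. So are those with exactly $k$ captured atoms, not all in lowest orbitals. In both cases the energy lies above the support of $F$, because the uncaptured atoms have energy at least $-C$.
- Components with more than $k$ captured atoms have norm at most $Cw^{(k+1)/2}\|\Psi\|_\infty$, because each orbital has $L^1$ norm $O(w^{1/2})$.
- The remaining components contribute $\sum_\gamma b_\gamma^\dagger F(k\bar\varepsilon+w^2H_f)\Pi\,b_\gamma\Psi$.

By continuity, $\ell^{-k/2}b_\gamma\Psi\to O_\gamma\Psi$, with norm at most $C\|\Psi\|_\infty$. Moreover $F(k\bar\varepsilon+w^2H_f)\Pi\to1$ strongly, since for $\theta\in\mathcal D$ we have $\Pi\theta\to\theta$ and $w^2H_f\theta=w^2K\theta\to0$. This proves Eq. (S7) for $H_f$.

**Restoring the interaction.** For nonreal $z$ in a bounded set, define

$$
X(z)=w^{1/2}\tau(w^2H-z)^{-1},\qquad X_f(z)=w^{1/2}\tau(w^2H_f-z)^{-1}.
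$$

By Eq. (S3), both have norm at most $C/|\mathrm{Im}\,z|$. The resolvent identity reads

$$
(w^2H-z)^{-1}-(w^2H_f-z)^{-1}=-wU\sum X(\bar z)^\dagger X_f(z). \tag{S8}
$$

For $\theta\in\mathcal D$ and small $w$,

$$
zX_f(z)\theta=w^2X_f(z)K\theta-w^{1/2}\tau\theta\to0 .
$$

Hence $X_f(z)\to0$ strongly. The difference (S8) is therefore $O(w)$ in norm and $o(w)$ on each fixed vector.

The Helffer–Sjöstrand formula [19] expresses $F$ as an integral of resolvents against a compactly supported weight of size $O(|\mathrm{Im}\,z|^2)$. By dominated convergence, $F(w^2H)-F(w^2H_f)$ is also $O(w)$ in norm and $o(w)$ on each fixed vector. Since $k\le2$, Eq. (S7) follows.

### C. Energies of the final states

Set $E_\gamma=0$, $\varepsilon$, $E_T$ or $2\varepsilon$ according to whether $\gamma$ contains no atom, one atom, two atoms in one well, or two atoms in different wells. Let $\Theta$ be an eigenfunction of $H_\infty$ with energy $E$. We claim that for every $\delta>0$,

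$$
\big\|\mathbf 1(|H-E_\gamma-E|>\delta)\;b_\gamma^\dagger\Theta\big\|\to0 . \tag{S9}
$$

**Step 1: a state for the remaining gas.** By Eq. (S5), there is a unique $\Theta_w=\Pi\Theta_w$ such that

$$
\langle\chi|H+c_0|\Theta_w\rangle=(E+c_0)\langle\chi|\Theta\rangle\qquad\text{for all }\chi=\Pi\chi\in H^1_0, \tag{S10}
$$

and it obeys $\|\Theta_w\|_*\le C$. Take $\theta\in\mathcal D$ with $\|\Theta-\theta\|_{H^1}\le1$, and put $r=\Theta_w-\Pi\theta$. For small $w$ the potential vanishes on the support of $\theta$, so Eqs. (S5) and (S10) give

$$
c\|r\|_*^2\le\mathrm{Re}\big[(E+c_0)\langle r|\Theta\rangle-\langle r|H_0+c_0|\theta\rangle\big]+o(1).
$$

Because $\|r\|_*$ is bounded, every weak $H^1$ limit point $r_0$ of $r$ vanishes at $x_i=R_j$. It thus lies in the form domain of $H_\infty$. Along the corresponding subsequence, the bracket tends to $\langle r_0|H_\infty+c_0|\Theta-\theta\rangle$. Therefore

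$$
\limsup_{w\to0}\|r\|_*^2\le C\|\Theta-\theta\|_{H^1}.
$$

The right side can be made arbitrarily small, and $\zeta(x_i)\theta$ is exponentially small. With Eq. (S6), we obtain

$$
\Theta_w\to\Theta,\qquad\|\zeta(x_i)\Theta_w\|=o(w),\qquad\|\zeta(x_i)\tau\Theta_w\|=o(w^{1/2}). \tag{S11}
$$

The last estimate is Eq. (S3) applied to $\zeta(x_i)\Theta_w$.

**Step 2: its residual.** Split an arbitrary $\chi\in H_0^1$ into $\Pi\chi$ and $(1-\Pi)\chi$. By Eq. (S10),

$$
\langle\Pi\chi|H-E|\Theta_w\rangle=(E+c_0)\langle\Pi\chi|\Theta-\Theta_w\rangle=o(1)\|\chi\| .
$$

Only the interaction connects $(1-\Pi)\chi$ to $\Theta_w$. In the term for the pair $i,i'$, the projectors of the other atoms commute with $\tau$. We may therefore replace $1-\Pi$ by $P_i+P_{i'}(1-P_i)$. The pointwise bound on the orbitals limits each resulting term to $Cw^{-1/2}\|\chi\|\,\|\zeta\tau\Theta_w\|$. By Eq. (S11),

$$
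|\langle\chi|H-E|\Theta_w\rangle|\le o(1)\|\chi\| . \tag{S12}
$$

**Step 3: adding the molecule.** Let $\Phi_\gamma$ be the wave function of the captured atoms, truncated by the $\vartheta_j$. For two atoms in one well, it is the exact trimer ground state. Otherwise it is the product of lowest orbitals.

In the variables $x/w$, the trimer problem has coupling $wU\to0$, and its unperturbed ground state is isolated and nondegenerate. Hence $\|\Phi_\gamma-\phi\otimes\phi\|\to0$. The Combes–Thomas estimate [20] gives exponential decay of the rescaled state in $H^1$, uniformly in $w$. In every channel, the one-atom density of $\Phi_\gamma$ is thus at most $Cw^{-1}\zeta^2$, after decreasing $c$ if necessary.

Put $\Xi=\Phi_\gamma\otimes\Theta_w$, treating the atoms as labeled for now. Beyond Eq. (S12), the only residual is the interaction of a captured atom with an atom $i'$ of the gas. For such a pair,

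$$
\|\tau\Xi\|^2\le Cw^{-1}\|\zeta(x_{i'})\Theta_w\|^2=o(w),
$$

while Eq. (S3) gives $\|\tau\chi\|\le w^{-1/2}(\|\chi\|+w\|\nabla\chi\|)$. With $D=H-E_\gamma-E$, we conclude that

$$
|\langle\chi|D|\Xi\rangle|\le o(1)\,\big(\|\chi\|+w\|\nabla\chi\|\big). \tag{S13}
$$

Now choose $\chi=D^{-1}\mathbf 1(|D|>\delta)\Xi$. The left side becomes $\|\mathbf 1(|D|>\delta)\Xi\|^2$. Both $\|\chi\|$ and $|\langle\chi|D|\chi\rangle|$ are at most $C/\delta$, so Eq. (S3) shows that $w\|\nabla\chi\|$ is bounded. Hence $\mathbf 1(|D|>\delta)\Xi\to0$.

Antisymmetrization commutes with $H$. Up to a $w$-independent factor, it maps $\Xi$ to $b_\gamma^\dagger\Theta+o(1)$. This proves Eq. (S9).

### D. The absorption spectrum

Fix a line with $k$ captured atoms and energy $E_*\in\{0,\varepsilon,E_T,2\varepsilon\}$. Let $g$ be continuous with compact support.

Expand $O_\gamma\Psi_\alpha$ in the eigenbasis of $H_\infty$. Since $\|b_\gamma^\dagger\|\le1$, the expansion can be truncated with an error that is uniform in $w$. For $E_\gamma=E_*$, Eq. (S9) then gives

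$$
g(H-E_\alpha-E_*)\,b_\gamma^\dagger O_\gamma\Psi_\alpha=b_\gamma^\dagger\,g(H_\infty-E_\alpha)\,O_\gamma\Psi_\alpha+o(1).
$$

For the other channels, $|E_\gamma-E_*|\to\infty$ and the left side tends to zero. Because $b_{j\sigma}\to0$ strongly, we also have $\langle b_\gamma^\dagger\chi|b_{\gamma'}^\dagger\chi'\rangle\to\delta_{\gamma\gamma'}\langle\chi|\chi'\rangle$ for fixed $\chi,\chi'$.

For $k=1,2$ and small $w$, the operator $g(H-E_\alpha-E_*)$ is unchanged by multiplication with $F(w^2H)$ on both sides. Equation (S7) therefore yields

$$
\ell^{-k}\langle\Psi_\alpha|g(H-E_\alpha-E_*)|\Psi_\alpha\rangle\to\sum_{\gamma:\,E_\gamma=E_*}\langle O_\gamma\Psi_\alpha|g(H_\infty-E_\alpha)|O_\gamma\Psi_\alpha\rangle .
$$

For $k=0$, the same limit follows directly from Eq. (S9).

It remains to sum over $\alpha$. For a small fixed $c$, the states with $E_\alpha>c/w^2$ have exponentially small total probability. For all other states the insertion of $F$ is valid, and Eq. (S7) bounds the summand by $C\varrho_\alpha(1+\|\Psi_\alpha\|_\infty)^2$, which is summable. Dominated convergence completes the proof of Result 2.

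Equation (S7) also shows that channel $\gamma$ carries the weight $\ell^k\langle O_\gamma^\dagger O_\gamma\rangle$. No further weight of this order lies within the windows selected by $F$, whose width is of order $w^{-2}$. This gives the equalities in Eqs. (9) and (13).

## III. Positivity and line edges

**Spin-reflection positivity.** We adapt the arguments of Refs. [14,15]. Replace $\delta(x-y)$ by $\int dz\,\rho(x-z)\rho(y-z)$, where $\rho$ is a narrow normalized bump. The interaction becomes

$$
-|U|\int dz\,N_z\otimes N_z,\qquad N_z=\sum_i\rho(x_i-z),
$$

where the two factors act on the two spin species. The Dyson series, which converges in trace norm, then takes the form

$$
e^{-\beta H_0}=\int d\mu\;Q\otimes Q .
$$

The measure $\mu$ is positive and independent of the particle numbers. Each $Q$ is a product of the real operators $e^{-tK}$ and $N_z$ for one species. The same representation holds for $H_\infty$.

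It follows that $\langle O\otimes O\rangle\propto\int d\mu\,(\mathrm{Tr}\,OQ)^2\ge0$ for every bounded real operator $O$ at equal populations. Cauchy–Schwarz also gives

$$
Z(M,M')^2\le Z(M,M)\,Z(M',M')
$$

for the partition functions. As $\rho\to\delta$, the Hamiltonians converge in the norm-resolvent sense and stay above $\frac12K-C$. The Gibbs operators therefore converge in trace norm, and both inequalities persist.

Taking $O=b^\dagger b-\langle b^\dagger b\rangle$ for the lowest orbital, dividing by $\ell^2$ and letting $w\to0$ proves the inequality in Eq. (9). Taking $M'=M-1$ and $\beta\to\infty$ for $H_\infty$ proves $\Delta_{oe}\ge0$.

**Line edges.** Order the coordinates within each spin species. On this connected domain, the ground state $\Psi_0$ of $H_0$ is strictly positive by the Perron–Frobenius theorem. The walls of $H_\infty$ divide the domain into connected cells, each with its own positive ground state.

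On any one cell, $O_\gamma\Psi_0$ has a fixed nonzero sign, because the number of atoms of each spin to the left of each $R_j$ is fixed. It therefore overlaps the ground state of that cell, so the lowest allowed frequency of each line carries nonzero weight. The edges are

$$
\begin{aligned}
\omega_A&=E_\infty(M,M)-E_0,\\
\omega_D&=\varepsilon+E_\infty(M,M-1)-E_0,\\
\omega_T&=E_T+E_\infty(M-1,M-1)-E_0,
\end{aligned}
$$

and Eq. (14) follows.
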